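# Exact tail asymptotics for the height and width of conditioned stable Bienaymé–Galton–Watson trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a critical Bienaymé–Galton–Watson tree with $n$ vertices whose offspring law is attracted to a stable law of index $\alpha\in(1,2]$. Kortchemski bounded the tails of its rescaled height and width by $Ce^{-cu^\delta}$ and $Ce^{-cu^\gamma}$, for any $\delta<\alpha$ and $\gamma<\alpha/(\alpha-1)$. With no further assumption, we determine the tail of the height up to a factor $1+o(1)$, from just above the typical scale up to any fraction less than one of the largest possible height. For $\alpha<2$ we find the exact exponential rate for the width and the maximal degree at all sublinear scales, and their tails up to $1+o(1)$ when the offspring probabilities are regularly varying. We also decide exactly when Kortchemski's bounds hold with the endpoint exponents, and we answer two of his questions on the stable excursion.

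## 1. Introduction

Throughout, $\mu$ is an aperiodic offspring law with mean $1$ and $\mu(0)>0$, in the domain of attraction of a stable law of index $\alpha\in(1,2]$. These are the assumptions of [14]. Put $\alpha'=\alpha/(\alpha-1)$.

Let $T$ be a Bienaymé–Galton–Watson tree with offspring law $\mu$, and let $p_n=\mathbb P(|T|=n)$. When $p_n>0$, let $T_n$ be $T$ conditioned on $|T|=n$. We write $H$ for the height, $W$ for the width, $\Delta$ for the maximal outdegree, and $M$ for the maximal length of the queue in breadth-first search. Then $\Delta\le W\le M$, and $M(T_n)-1$ has the law of the maximum of the Łukasiewicz path of $T_n$.

Let $\xi_1,\xi_2,\dots$ be independent with law $\mu$, and set
$$S_i=\sum_{j\le i}(\xi_j-1),\qquad \psi(\lambda)=\log\mathbb E e^{-\lambda S_1}\quad(\lambda\ge0).$$
Define $B_n$ by $n\psi(1/B_n)=1$. This sequence is asymptotically equivalent to the one used in [14].

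### 1.1 Previous results

Kortchemski [14] proved that for all $\delta<\alpha$ and $\gamma<\alpha'$, uniformly in $n$ and $u\geq 0$,
$$\mathbb P(H(T_n)\ge un/B_n)\le Ce^{-cu^\delta},\qquad \mathbb P(W(T_n)\ge uB_n)\le Ce^{-cu^\gamma}.\tag{1}$$
For finite variance, Addario-Berry, Devroye and Janson [1] had obtained $\delta=\gamma=2$. The later height bounds of Addario-Berry and Donderwinkel [2] and Blanc-Renaudie [6] cover arbitrary degree sequences, but do not identify the constant in the exponent.

To my knowledge, asymptotic equivalents for large heights were available only for laws with exponential moments. Flajolet, Gao, Odlyzko and Richmond [11] treat heights $h=O(\sqrt{n\log n})$ and $h=cn$ for binary and other simple families of trees. Łuczak [16] treats uniform labelled trees.

More is known for the continuum limits. Duquesne and Wang [10] found the exact tail of the height of the stable tree. Dort, Goldschmidt and Miermont [8] found the logarithmic tail asymptotics of the supremum of the stable excursion. These results concern the iterated limit $n\to\infty$, then $u\to\infty$, and give no estimate that is uniform in $n$.

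### 1.2 New results

For real $h,w>0$ define
$$I_n(h)=\sup_{\lambda\ge0}\{-h\log(1-\psi'(\lambda))-n\psi(\lambda)\},\qquad J_n(w)=\sup_{\lambda\ge0}\{\lambda w-n\psi(\lambda)\}.$$
Define $\Lambda$ by $\Lambda(\psi(\lambda))=-\log(1-\psi'(\lambda))$, and set
$$K(\lambda)=\lim_{j\to\infty}\frac{\mathbb E[e^{-\psi(\lambda)|T|};H(T)\ge j]}{(1-\psi'(\lambda))^j},\qquad \kappa_\alpha=\frac1\alpha\exp\int_0^1\frac{r^{-1/\alpha}-1}{1-r}\,dr .$$
We show below that the limit exists in $(0,\infty)$ for $\lambda>0$. Let $d=\min\{k\ge1:\mu(k)>0\}$, and note that $H(T_n)<n/d$ always. In the theorems, $h$ and $w$ are integers.

**Theorem 1 (height).** Suppose that $n\to\infty$, $hB_n/n\to\infty$ and $\limsup h/n<1/d$. Let $\lambda$ be the unique maximiser in $I=I_n(h)$. Then
$$\mathbb P(H(T_n)\ge h)\sim\frac{K(\lambda)\,e^{-I}}{p_n\sqrt{2\pi h\,|\Lambda''(\psi(\lambda))|}},\qquad \mathbb P(H(T_n)=h)\sim\psi'(\lambda)\,\mathbb P(H(T_n)\ge h).\tag{2}$$
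If moreover $h=o(n)$, then $I\sim(\alpha-1)^{\alpha-1}n\psi(h/n)$ and
$$\mathbb P(H(T_n)\ge h)\sim C_\alpha\,\frac{hB_n}{n}\sqrt I\,e^{-I},\qquad C_\alpha=\kappa_\alpha|\Gamma(-1/\alpha)|\sqrt{\frac{\alpha(\alpha-1)^3}{2\pi}}.\tag{3}$$

For example, $C_2=4$. This agrees with the classical tail $4u^2e^{-u^2}$ of $\sqrt2$ times the maximum of a Brownian excursion.

**Theorem 2 (uniform bounds and exponential rates).**

(a) There is $C=C(\mu)$ such that for all $n,h,w\ge1$,
$$\mathbb P(H(T_n)\ge h)\le C(1+I_n(h))^2e^{-I_n(h)},$$
$$\mathbb P(W(T_n)\ge w)\le\mathbb P(M(T_n)\ge w)\le C(1+J_n(w))^2e^{-J_n(w)}.$$
A right-hand side is read as $0$ when the rate is infinite.

(b) Let $B_n\ll w\ll n$. If $\alpha<2$, then $-\log\mathbb P(\Xi(T_n)\ge w)\sim J_n(w)$ for each $\Xi\in\{\Delta,W,M\}$. If $\alpha=2$, every limit point of $-\log\mathbb P(W(T_n)\ge w)/J_n(w)$ lies in $[1,4]$, and both $1$ and $4$ can occur.

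For equivalents of the width tail we assume
$$\alpha<2\quad\text{and}\quad k\mapsto\mu(k)\text{ is regularly varying with index }-1-\alpha.\tag{Loc}$$
Let $X$ be the Lévy process with $\mathbb Ee^{-aX_t}=\exp\big(t((1+a)^\alpha-1)\big)$ for $a\ge-1$. Put
$$X^*_0=\sup_{t\ge0}X_t,\qquad X_r^*=\max_{j=0,1,2,\dots}X_{jr}\quad(0<r<\infty),\qquad X_\infty^*=0,$$
and let $R(r)=\mathbb Ee^{X^*_r}$. We show that $R$ is continuous on $[0,\infty]$, with $R(0)=\alpha$ and $R(\infty)=1$.

**Theorem 3 (width and maximal degree).** Assume (Loc) and $B_n\ll w\ll n$. Put $J=J_n(w)$ and let $\lambda$ solve $n\psi'(\lambda)=w$. Then
$$\mathbb P(\Delta(T_n)\ge w)\sim\frac{\mu(w)\,e^{-J}}{p_n\sqrt{2\pi\alpha J}},$$
$$\frac{\mathbb P(W(T_n)\ge w)}{\mathbb P(\Delta(T_n)\ge w)}\sim\alpha R(w\psi(\lambda)),\qquad \frac{\mathbb P(M(T_n)\ge w)}{\mathbb P(\Delta(T_n)\ge w)}\to\alpha^2 .$$

Thus the width undergoes a transition that is invisible in the scaling limit. If $\mu(k)\sim ck^{-1-\alpha}$, the first ratio tends to $\alpha^2$ for $w\ll n^{\alpha/(2\alpha-1)}$, and to $\alpha$ for $w\gg n^{\alpha/(2\alpha-1)}$.

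By Potter's bounds, Theorem 2(a) contains (1). We can also settle the endpoint cases. Let $\ell(x)=x^\alpha\psi(1/x)$, which is slowly varying at infinity.

**Corollary 4.** The first bound in (1) holds with $\delta=\alpha$ if and only if $\sup_{1\le x\le y}\ell(y)/\ell(x)<\infty$. The second holds with $\gamma=\alpha'$ if and only if $\sup_{1\le x\le y}\ell(x)/\ell(y)<\infty$.

The next result answers two questions from [14, Section 5] and sharpens the logarithmic estimate of [8].

**Corollary 5.** Let $1<\alpha<2$. Let $X^{\rm exc}$ be the normalised excursion of the spectrally positive stable process with Laplace exponent $\lambda^\alpha$, and let $\Delta^*$ be its largest jump. With $j(u)=(\alpha-1)(u/\alpha)^{\alpha'}$, as $u\to\infty$,
$$\mathbb P(\Delta^*\ge u)\sim\frac{|\Gamma(-1/\alpha)|}{\Gamma(-\alpha)}\,\frac{u^{-1-\alpha}e^{-j(u)}}{\sqrt{2\pi\alpha j(u)}},\qquad \mathbb P(\sup X^{\rm exc}\ge u)\sim\alpha^2\,\mathbb P(\Delta^*\ge u).$$

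We do not obtain an equivalent for the width tail when $\alpha=2$ or when $w$ is of order $n$.

**Methods and credit.** Exponential tilting followed by a local limit theorem is the method of Cramér and of Bahadur and Rao [3]; see [15] for local theorems related to Lemma 6. The product formula (9) is a generating-function version of Geiger's spine decomposition [12]. Saddle-point upper bounds for heights appear in [7, 11]. The breadth-first approach to the width comes from [1, 14]. The main work here is to control the tilted tree uniformly as the tilt vanishes (Lemma 7 and Proposition 9).

## 2. Preliminaries

Constants $c,C>0$ may change from line to line. We use the basic theory of regular variation from [5]: uniform convergence, Potter's bounds, Karamata's theorems and the monotone density theorem.

### 2.1 Standard facts

Let $f$ be the generating function of $\mu$, and put $\varphi(x)=f(1-x)-1+x$. Both $\varphi$ and $\psi$ are convex and regularly varying at $0$ with index $\alpha$, and $\psi\sim\varphi$ there [14, Appendix]. The derivative $\psi'$ increases strictly from $0$ to $1$. For each fixed $\lambda_0$,
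$$\lambda\psi'(\lambda)\sim\alpha\psi(\lambda)\quad(\lambda\to0),\qquad f''(e^{-\lambda})\le C\psi'(\lambda)/\lambda\quad(0<\lambda\le\lambda_0).\tag{4}$$
The first relation is the monotone density theorem. The second follows from $x\varphi''(x)\le\varphi'(x)$, which holds because $\varphi''$ is nonincreasing. Since $f''$ is bounded below near $1$, we also have $\psi(\lambda)\ge c\lambda^2$ for $\lambda\le1$.

If $\alpha<2$, then $\psi(1/k)\sim\alpha\Gamma(-\alpha)\mu([k,\infty))$ [5, Theorem 8.1.6]. Under (Loc) this gives
$$\psi(1/k)\sim\Gamma(-\alpha)\,k\mu(k).\tag{5}$$

We use the following facts on coding, recalled in [14, Sections 2–4].

* We may take $\xi_1,\xi_2,\dots$ to be the outdegrees of $T$ in breadth-first order. The queue length is $Q_i=1+S_i$, and $|T|=\zeta:=\inf\{i:Q_i=0\}$.
* Call $i$ a *generation end* if the first $i$ vertices are exactly those of height less than $k$, for some $k$. Then $Q_i$ is the size of generation $k$, and the next generation end is $i+Q_i$.
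* The time $F_w=\inf\{i:S_i=-w\}$ is a sum of $w$ independent copies of $|T|$, and $\mathbb P(F_w=n)=\frac wn\mathbb P(S_n=-w)$.
* The walk coding $T_n$ is obtained by conditioning $S$ on $S_n=-1$ and shifting its steps cyclically at the first minimum.
* The local limit theorem gives
$$1/p_n\sim|\Gamma(-1/\alpha)|\,nB_n.\tag{6}$$

By Duquesne's theorem [9], $(\Delta(T_n),M(T_n))/B_n$ converges in law to $(\Delta^*,\sup X^{\rm exc})$. For $\alpha=2$, the process $X^{\rm exc}$ is $\sqrt2$ times the Brownian excursion.

### 2.2 Tilting

For $\lambda>0$ we always write
$$\theta=e^{-\lambda},\qquad q=\psi(\lambda),\qquad z=e^{-q}=\theta/f(\theta),\qquad m=zf'(\theta)=1-\psi'(\lambda),$$
and we abbreviate $\psi'(\lambda)$ to $\psi'$.

Under $\mathbb P_\lambda$, the offspring law is $\mu_\lambda(k)=z\theta^{k-1}\mu(k)$, which has mean $m<1$. For a stopping time $\sigma$, the density of $\mathbb P_\lambda$ with respect to $\mathbb P$ on $\mathcal F_\sigma\cap\{\sigma<\infty\}$ is $z^\sigma\theta^{S_\sigma}$. In particular,
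$$\mathbb Ez^{|T|}=\theta,\qquad \mathbb P(F_w=k)=z^{-k}\theta^w\,\mathbb P_\lambda(F_w=k).\tag{7}$$

**Lemma 6.** Let $Y$ be a positive integer random variable whose support contains two consecutive integers. Suppose that $\mathcal L(q)=-\log\mathbb Ee^{-qY}$ is regularly varying at $0$ with index $\beta\in(0,1)$. Define $Y^q$ by
$$\mathbb P(Y^q=k)=e^{\mathcal L(q)-qk}\,\mathbb P(Y=k).$$
It has mean $\mathcal L'(q)$ and variance $v(q)=-\mathcal L''(q)$. Let $\chi_q$ be its characteristic function.

(a) As $q\to0$, we have $\mathcal L'(q)\sim\beta\mathcal L(q)/q$ and $v(q)\sim\beta(1-\beta)\mathcal L(q)/q^2$.

(b) Suppose that $q$ stays bounded and $N\mathcal L(q)\to\infty$. Put $s^2=Nv(q)$. Then eventually
$$N\big(1-|\chi_q(y/s)|\big)\ge c\min(y^2,|y|^{\beta/2})\qquad(|y|\le\pi s).\tag{8}$$
The sum $\Sigma_N$ of $N$ independent copies of $Y^q$ satisfies the central limit theorem, and
$$\sup_k\Big|\sqrt{2\pi}\,s\,\mathbb P(\Sigma_N=k)-e^{-(k-N\mathcal L'(q))^2/(2s^2)}\Big|\to0 .$$

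*Proof.* Apply the monotone density theorem three times to $1-\mathbb Ee^{-qY}\sim\mathcal L(q)$. This gives $\mathbb E[Y^ie^{-qY}]\sim c_i\mathcal L(q)/q^i$ for $i=1,2,3$, with $c_1=\beta$ and $c_2=\beta(1-\beta)$. Part (a) follows.

For bounded $q$ we therefore have $v(q)\asymp\mathcal L(q)/q^2$ and $\mathbb E[(Y^q)^3]\le C\mathcal L(q)/q^3$. The Lyapunov ratio is $O((N\mathcal L(q))^{-1/2})$, so the central limit theorem holds.

Let $k_0$ and $k_0+1$ lie in the support of $Y$. By Karamata's Tauberian theorem, $\mathbb P(Y>x)\sim\mathcal L(1/x)/\Gamma(1-\beta)$. Hence there is $x_0\ge2k_0$ such that $\mathbb P(x<Y\le2x)\ge c\mathcal L(1/x)$ for $x\ge x_0$.

Let $|t|\le\pi$ and $r=\max(|t|,q)$. With $\widehat Y^q$ an independent copy of $Y^q$,
$$2(1-|\chi_q(t)|)\ge1-|\chi_q(t)|^2=\mathbb E\big[1-\cos\big(t(Y^q-\widehat Y^q)\big)\big]\ge c\,(t/r)^2\mathcal L(r).$$
To see the last inequality, distinguish two cases.

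* If $r\le1/x_0$, restrict to $\widehat Y^q=k_0$ and $1/r<Y^q\le2/r$. There $e^{-qY^q}\ge e^{-2}$ and $|t|/(2r)\le|t|(Y^q-k_0)\le2$.
* If $r>1/x_0$, restrict to $\widehat Y^q=k_0$ and $Y^q=k_0+1$. This gives $ct^2$, which suffices because $r$ is bounded above and below.

By Potter's bounds, $1-|\chi_q(t)|\ge c\mathcal L(q)\min(|t/q|^2,|t/q|^{\beta/2})$. Since $sq\asymp\sqrt{N\mathcal L(q)}\to\infty$, this proves (8). The local limit theorem follows by Fourier inversion, with (8) providing domination. ∎

We apply the lemma to two variables.

* For $Y=|T|$, (7) gives $\mathcal L(q)=\lambda$. So $\beta=1/\alpha$, and the tilted mean is $1/\psi'$.
* Let $G(t)=\mathbb Et^{|T|}$, and let $Y$ have generating function $A(t)=tf'(G(t))$. Since $A(z)=m$, we have $\mathcal L=\Lambda$ and $\beta=1-1/\alpha$. The least value of $Y$ is $d$.

By (6), both supports contain all large integers.

## 3. The height

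In this section $\lambda\le\lambda_0$, and constants may depend on $\lambda_0$.

### 3.1 A product formula

Let $G_j(t)=\mathbb E[t^{|T|};H<j]$, so that $G_0=0$, $G_{j+1}=tf(G_j)$ and $G=tf(G)$. The divided difference
$$f[a,b]=\frac{f(a)-f(b)}{a-b}=\sum_k\mu(k)\sum_{i=0}^{k-1}a^ib^{k-1-i}$$
has nonnegative coefficients. Set $A_j=tf[G,G_j]$ and $\tilde A_j=tf[G_{j+1},G_j]$. By induction,
$$G-G_h=G\prod_{j=0}^{h-1}A_j,\qquad G_{h+1}-G_h=\mu(0)\,t\prod_{j=0}^{h-1}\tilde A_j.\tag{9}$$
Moreover, $0\le\tilde A_j\le A_j\le A$ **coefficient by coefficient**.

Put
$$x_j=\theta-G_j(z)=\mathbb E[z^{|T|};H\ge j],\qquad \varepsilon_j=1-A_j(z)/m,\qquad\tilde\varepsilon_j=1-\tilde A_j(z)/m.$$
Since $\tilde A_j(z)\ge\tilde A_0(z)\ge c$, we have $0\le\varepsilon_j\le\tilde\varepsilon_j\le1-c$. Also $x_{j+1}=m(1-\varepsilon_j)x_j\le mx_j$.

By convexity, $\tilde A_j(z)\ge zf'(\theta-x_j)\ge m-f''(\theta)x_j$. Using (4) and $1-m=\psi'$, we get
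$$\tilde\varepsilon_j\le C\psi'x_j/\lambda,\qquad\sum_{j\ge N}\tilde\varepsilon_j\le Cx_N/\lambda.\tag{10}$$
Hence $x_j/m^j=\theta\prod_{i<j}(1-\varepsilon_i)$ decreases to a positive limit $K(\lambda)$, and
$$1-Cx_N/\lambda\le K(\lambda)m^N/x_N\le1.\tag{11}$$

**Lemma 7.** We have $x_N\le C\lambda m^N$ for all $N\ge1/\psi'$. Moreover, $K(\lambda)\sim\kappa_\alpha\lambda$ as $\lambda\to0$.

*Proof.* The function
$$V(y)=\int_y^\infty\frac{\alpha\,da}{(1+a)^\alpha-1}$$
is a decreasing bijection of $(0,\infty)$. We first show that
$$\lambda\to0,\quad N\psi'\to t\in(0,\infty)\quad\Longrightarrow\quad x_N/\lambda\to V^{-1}(t).\tag{12}$$

We have $x_0=\theta$ and $x_{j+1}=x_j-D(x_j)$, where
$$D(x)=x-z\big(f(\theta)-f(\theta-x)\big)=(1-z)x+z\big(\varphi(1-\theta+x)-\varphi(1-\theta)\big).$$
The function $D$ is increasing and convex, and $D\ge z\varphi$ by convexity of $\varphi$. Convexity of $D$ gives $D(x_{j+1})\ge D(x_j)(1-D'(x_j))$. So, with $\Phi(x)=\int_x^\theta da/D(a)$,
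$$1\le\Phi(x_{j+1})-\Phi(x_j)\le\frac{D(x_j)}{D(x_{j+1})}\le\frac1{zf'(\theta-x_j)}.$$

These increments are bounded uniformly in $j$ and in small $\lambda$. For $j\ge1$, use $\theta-x_j\ge\mu(0)z$. For $j=0$, use $D(x_1)\ge z\varphi(x_1)$ and $x_1\to1-\mu(0)>0$. Since $x_j\le\mathbb P(H(T)\ge j)\to0$, the increments tend to $1$ as $j\to\infty$ and $\lambda\to0$ jointly. Thus $\Phi(x_N)\sim N$ in the regime of (12).

On the other hand, for fixed $y>0$,
$$\psi'\,\Phi(\lambda y)=\int_y^{\theta/\lambda}\frac{\lambda\psi'}{D(\lambda a)}\,da\longrightarrow V(y).$$
Indeed, the integrand converges to $\alpha/((1+a)^\alpha-1)$ by regular variation and (4). By Potter's bounds it is at most $C\varphi(\lambda)/\varphi(\lambda a)\le C_ya^{-(1+\alpha)/2}$. Since $\Phi$ is decreasing, (12) follows.

Let $N_0=\lceil1/\psi'\rceil$. Then $x_{N_0}\le C\lambda$, by (12) for small $\lambda$ and trivially otherwise. Also $m^{N_0}\ge c$. The first assertion follows from $x_{j+1}\le mx_j$.

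In the regime of (12) we have $m^N\to e^{-t}$. So (11) shows that, for every $y>0$, each limit point of $K(\lambda)/\lambda$ lies between $(1-Cy)ye^{V(y)}$ and $ye^{V(y)}$. The substitution $r=(1+a)^{-\alpha}$ gives, as $y\to0$,
$$V(y)=\int_0^{(1+y)^{-\alpha}}\frac{r^{-1/\alpha}}{1-r}\,dr=-\log(\alpha y)+\int_0^1\frac{r^{-1/\alpha}-1}{1-r}\,dr+o(1).$$
Hence $ye^{V(y)}\to\kappa_\alpha$. ∎

### 3.2 Proof of Theorem 1

**The saddle point.** We have $I=\sup_{q\ge0}\{h\Lambda(q)-nq\}$, and $\Lambda'$ decreases strictly from $\infty$ to $d$. So the maximiser is the unique solution of $h\Lambda'(q)=n$. It stays bounded because $\limsup h/n<1/d$.

If $h/n\to0$, then $q\to0$. Lemma 6(a) gives $h\Lambda(q)\sim\alpha'nq$, while $\Lambda(q)\sim\psi'\sim\alpha q/\lambda$. Therefore
$$\lambda\sim(\alpha-1)\frac hn,\qquad I\sim\frac{nq}{\alpha-1}\sim(\alpha-1)^{\alpha-1}n\psi(h/n),\qquad h|\Lambda''(q)|\sim\frac{n^2}{\alpha(\alpha-1)I}.\tag{13}$$

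By convexity, $n\psi(h/n)\ge hB_n/n$ whenever $hB_n/n\ge1$. It follows that $\Theta:=h\psi'\asymp h\Lambda(q)$ tends to infinity when $h/n\to0$. The same holds along subsequences with $h\asymp n$, since $q$ is then bounded below. Put $s^2=h|\Lambda''(q)|\asymp\Theta/q^2$.

**A sum of independent variables.** By (9),
$$\mathbb P(H(T)\ge h,\ |T|=n)=z^{-n}x_h\,\mathbb P(\Sigma=n),\qquad\Sigma=Y_{-1}+Y_0+\dots+Y_{h-1}.\tag{14}$$
Here the summands are independent, $Y_{-1}$ has generating function $t\mapsto G(zt)/\theta$, and $Y_j$ has generating function $t\mapsto A_j(zt)/A_j(z)$ for $j\ge0$.

Lemma 7 gives $x_h/\lambda\le Ce^{-\Theta}\to0$. So (11) yields
$$z^{-n}x_h\sim K(\lambda)z^{-n}m^h=K(\lambda)e^{-I}.$$
It remains to prove that $\mathbb P(\Sigma=n)\sim1/(\sqrt{2\pi}\,s)$.

Let $Y^q$ have generating function $A(zt)/m$. Its mean is $\Lambda'(q)=n/h$. The coefficientwise bound $A_j\le A$ says that
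$$(1-\varepsilon_j)\,\mathbb P(Y_j=k)\le\mathbb P(Y^q=k)\qquad\text{for all }k.$$
This has two consequences. First, $\mathbb EY_j\le C\Lambda'(q)\le C\psi'/q$. Second, the $Y_j$ can be coupled with independent copies $Y_j^q$ of $Y^q$ so that $\mathbb P(Y_j\ne Y^q_j)\le\varepsilon_j$. We also have $\mathbb EY_{-1}=1/\psi'\le\lambda/q\le C/q$.

Take $N=\lceil\Theta^{1/4}/\psi'\rceil=o(h)$. By (10) and Lemma 7, $\sum_{j\ge N}\varepsilon_j\to0$. The variables $Y_j$ and $Y_j^q$ with $j<N$ have total mean $O(\Theta^{1/4}/q)=o(s)$. Hence $(\Sigma-\sum_{j=0}^{h-1}Y_j^q)/s\to0$ in probability. By Lemma 6, $(\Sigma-n)/s$ converges in law to a standard normal variable.

For $|y|\le\pi s$, the coupling and (8) give
$$\big|\mathbb Ee^{iy\Sigma/s}\big|\le\prod_{j=N}^{h-1}\big(|\chi_q(y/s)|+2\varepsilon_j\big)\le Ce^{-(h-N)(1-|\chi_q(y/s)|)}\le Ce^{-c\min(y^2,|y|^{\beta/2})}.$$
Fourier inversion and dominated convergence now give $s\,\mathbb P(\Sigma=n)\to1/\sqrt{2\pi}$. This proves the first part of (2).

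For the event $\{H=h\}$, use the second product in (9). The same argument applies with $\tilde A_j$, $\tilde\varepsilon_j$ and $Y_{-1}=1$. The factor $x_h$ in (14) is replaced by $x_h-x_{h+1}=x_h(\psi'+m\varepsilon_h)$, which is equivalent to $\psi'x_h$ by (10). This proves the second part of (2).

Finally, (3) follows from (2), (6), (13) and Lemma 7. ∎

## 4. The width: general estimates

When $B_n\ll w\ll n$, we choose $\lambda$ with $n\psi'(\lambda)=w$ and write $J=J_n(w)=\lambda w-nq$. Then $\lambda\to0$, and by (4),
$$J\sim(\alpha-1)nq\sim\lambda w/\alpha',\qquad 1\ll\lambda B_n\le nq.\tag{15}$$
Here $\lambda B_n\to\infty$ because $n\psi'(a/B_n)\sim\alpha a^{\alpha-1}B_n$ for each fixed $a$. The last inequality in (15) is convexity.

The same computation shows that $J_n(uB_n)\to(\alpha-1)(u/\alpha)^{\alpha'}$ for fixed $u$. It also shows that $J_1$ is regularly varying at $0$ with index $\alpha'$. Note that $J_n(w)=nJ_1(w/n)$.

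Under $\mathbb P_\lambda$, the variable $F_w$ has mean $n$ and variance asymptotic to $J/(\alpha q^2)$. Lemma 6 gives, uniformly in $k$,
$$\mathbb P_\lambda(F_w=n-k)=q\sqrt{\frac\alpha{2\pi J}}\Big(e^{-\alpha q^2k^2/(2J)}+o(1)\Big).\tag{16}$$

Let $\Xi\in\{\Delta,W,M\}$ and $w\geq 2$. The event $\{\Xi(T)\ge w\}$ is detected at a stopping time before $\zeta$. This time is, respectively, the first $i$ with $\xi_i\ge w$, the first generation end with $Q_i\ge w$, or the first $i$ with $Q_i\ge w$. In each case $Q\ge w$ at that time.

Let $\tau$ be the first time from then on at which $Q=w$, and put $\tau=\infty$ if $\Xi(T)<w$. Since $Q$ decreases by at most one per step, $\{\tau<\infty\}=\{\Xi(T)\ge w\}$. Define
$$U_\Xi(\lambda,w)=\mathbb E[z^\tau;\tau<\infty]=\theta^{1-w}\,\mathbb P_\lambda(\Xi(T)\ge w).$$
By the strong Markov property and (7), for every $\lambda>0$,
$$\mathbb P(\Xi(T_n)\ge w)=\frac{e^{nq-\lambda w}}{p_n}\sum_kz^k\,\mathbb P(\tau=k)\,\mathbb P_\lambda(F_w=n-k).\tag{17}$$

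Put $\sigma_k=\inf\{i:Q_i\ge k\}$ and $b(k)=\theta^{-k}\,\mathbb P_\lambda(\sup_{i\ge0}S_i\ge k)$.

**Lemma 8.** For $\lambda\le1$ and $k\ge1$,
$$\mathbb E[z^{\sigma_k};\sigma_k<\zeta]\le C\lambda\psi(1/k)/q,\qquad b(k)\le\min\{1,\ C\psi(1/k)/q\}.$$

*Proof.* Let $\phi_k(x)=e^{-x/k}-1+x/k\ge0$. Then $\phi_k(x)\ge1/e$ for $x\ge k$, and $\phi_k(1)\le k^{-2}\le C\psi(1/k)$. For $x\ge0$,
$$\mathbb E\phi_k(x+S_1)-\phi_k(x)=e^{-x/k}(e^{\psi(1/k)}-1)\le C\psi(1/k).$$
So $z^i\phi_k(Q_i)-C\psi(1/k)\sum_{l<i}z^l$, stopped at $\zeta$, is a supermartingale. Moreover,
$$1\le\mathbb E\sum_{l<\zeta}z^l=\frac{1-\theta}{1-z}\le C\lambda/q.$$
Optional stopping and Fatou's lemma give the first bound.

By the change of measure, $b(k)\le\mathbb Ez^{\sigma_{k+1}}\le1$. Cut $S$ into excursions at the times $F_0=0,F_1,F_2,\dots$. To reach $k$, some excursion must rise by at least $k$. Since $\mathbb Ez^{F_j}=\theta^j$,
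$$\mathbb Ez^{\sigma_{k+1}}\le\sum_{j\ge0}\theta^j\,\mathbb E[z^{\sigma_{k+1}};\sigma_{k+1}<\zeta]\le C\psi(1/k)/q.\qquad∎$$

### Proof of Theorem 2(a)

For every $\lambda>0$ we have $\mathbb P(H(T)\ge h,|T|=n)\le z^{-n}x_h\le z^{-n}m^h$, and the sum in (17) is at most $1$. Optimising over $\lambda$ gives
$$\mathbb P(H(T_n)\ge h)\le e^{-I_n(h)}/p_n,\qquad\mathbb P(M(T_n)\ge w)\le e^{-J_n(w)}/p_n.\tag{18}$$
By (6), $1/p_n\le Cn^2$.

If one of the claimed bounds failed, the ratio of its two sides would diverge along a sequence. By (18), $n\to\infty$ along that sequence. After passing to a subsequence, we are in one of three cases.

*Case 1: $h\ge\epsilon n$, or $w\ge\epsilon n$.* The rate is at least $nI_1(\epsilon)$, or $nJ_1(\epsilon)$, and these constants are positive. So (18) gives the bound.

*Case 2: $h=O(n/B_n)$, or $w=O(B_n)$.* The rate is bounded, so the bound is trivial.

*Case 3: $n/B_n\ll h\ll n$, or $B_n\ll w\ll n$.* For the height, (3) and $hB_n/n\le CI$ give the bound $CI^{3/2}e^{-I}$. For $M$, we have $\tau\ge\sigma_w$. So (15)–(17) and Lemma 8 give
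$$\mathbb P(M(T_n)\ge w)\le C\,n\psi(1/w)\,\lambda B_n\,J^{-1/2}e^{-J}\le CJ^{1/2}e^{-J}.$$

In each case the ratio is bounded, a contradiction. ∎

### Proof of Theorem 2(b)

Part (a) gives the upper bounds on the probabilities. For the lower bounds we first record a local estimate.

Suppose that $N/n\to t\in(0,1]$ and that $x/w$ stays in a compact subset of $(0,\infty)$. By (7), and by (16) applied to $(N,x)$,
$$\mathbb P(S_N=-x)=\frac Nx\,\mathbb P(F_x=N)\asymp\lambda J^{-1/2}e^{-J_N(x)}.$$
Now $\mathbb P(S_n=-1)\asymp1/B_n$ and $1\le\lambda B_n\le CJ$. By regular variation of $J_1$, uniformly in such $x$,
$$\frac{\mathbb P(S_N=-x)}{\mathbb P(S_n=-1)}=\exp\Big(-(x/w)^{\alpha'}t^{1-\alpha'}J+o(J)\Big).\tag{19}$$
Fix $\epsilon\in(0,1/2)$.

**The case $\alpha<2$.** Let $j=\lfloor\epsilon n\rfloor$. Let $E$ be the event that exactly one of $\xi_1,\dots,\xi_j$ is at least $w$, that this one is at most $(1+\epsilon)w$, and that the other $j-1$ steps of $S$ have sum in $[-\epsilon w,\epsilon w]$.

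Since $w\gg B_n$, the conditions on the other steps hold with probability tending to one. Hence
$$\mathbb P(E)\sim j\,\mu([w,(1+\epsilon)w])\ge c_\epsilon n\psi(1/w)\ge c_\epsilon(w/B_n)^{-2}\ge c_\epsilon J^{-2},$$
where we used $w/B_n\le\lambda w\le CJ$.

On $E$ we have $S_j+1\in[(1-\epsilon)w,(1+2\epsilon)w]$. The largest step is invariant under cyclic shifts, so (19) gives
$$\mathbb P(\Delta(T_n)\ge w)\ge\mathbb P(E\mid S_n=-1)\ge\exp\big(-(1+2\epsilon)^{\alpha'}(1-\epsilon)^{1-\alpha'}J+o(J)\big).$$
Let $\epsilon\to0$ and use $\Delta\le W\le M$.

**The case $\alpha=2$.** Now $J\sim nq$ and $\lambda w\sim2J$. Let $j=\lfloor n/2\rfloor$ and fix a large $L$. Split the first $j$ steps into $N=\lfloor J/L\rfloor$ blocks whose lengths differ by at most one. Each length is asymptotic to $L/(2q)$, so $\lambda$ times a block sum converges in law to $\mathcal N(0,L)$. Also $\lambda w/N\to2L$.

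For $L$ large, each block sum therefore lies in $[(1+\epsilon)w/N,(1+2\epsilon)w/N]$ with probability eventually at least $e^{-2L(1+2\epsilon)^2}$. Combining this with (19),
$$\mathbb P(M(T_n)\ge(1+\epsilon)w)\ge\mathbb P(S_j\ge(1+\epsilon)w\mid S_n=-1)\ge e^{-4(1+2\epsilon)^2J+o(J)}.$$

If $M\ge(1+\epsilon)w$ but $W<w$, then $Q$ drops by at least $\epsilon w$ between its maximum and the next generation end. This takes fewer than $w$ steps. By a union bound and Chernoff's inequality, the probability of this for $T_n$ is at most $p_n^{-1}n^2e^{-wJ_1(\epsilon)}$. That is negligible, since $J+\log n=o(w)$. Letting $\epsilon\to0$ gives the constant $4$.

**Both values occur.** The value $4$ occurs when $w/B_n\to\infty$ slowly enough. This follows from $W\le M$, Duquesne's theorem, the Brownian tail $e^{-u^2+o(u^2)}$, and $J_n(uB_n)\to u^2/4$.

The value $1$ occurs when $\mu(k)\asymp k^{-4}$ and $J\gg\log n$. Indeed, the root then has exactly $w$ children with probability $\mu(w)\mathbb P(F_w=n-1)/p_n=e^{-J+o(J)}$. ∎

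## 5. The width: exact asymptotics

Assume (Loc) throughout this section.

**The function $R$.** The process $X$ has no negative jumps, and $\mathbb EX_1=-\alpha$. The Pollaczek–Khinchine formula (see [4, Chapter VII]) gives
$$\mathbb Ee^{-aX^*_0}=\frac{\alpha a}{(1+a)^\alpha-1}\qquad(a>0).$$
The right side is analytic on $(-1,\infty)$. The Laplace transform of a positive measure is singular at its abscissa of convergence, so the identity extends to $a>-1$. Letting $a\downarrow-1$ gives $R(0)=\alpha$.

The process $X$ is right-continuous, has no fixed discontinuity and drifts to $-\infty$. So $r\mapsto X_r^*$ is almost surely continuous at each fixed $r\in[0,\infty]$. Since $0\le X_r^*\le X_0^*$, dominated convergence shows that $R$ is continuous on $[0,\infty]$.

**Proposition 9.** Whenever $\lambda\to0$ and $\lambda w\to\infty$,
$$U_\Delta\sim\frac{\mu(w)}{\alpha q},\qquad U_W\sim R(wq)\frac{\mu(w)}q,\qquad U_M\sim\alpha\frac{\mu(w)}q.$$

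*Proof for $\Delta$.* Let $p=\mathbb P_\lambda(\Delta(T)\ge w)=\theta^{w-1}U_\Delta$. The maximal inequality for the martingale $Q_{i\wedge\zeta}$ gives $U_\Delta\le\mathbb P(M(T)\ge w)\le1/w$. Hence $wp\to0$ and $p=o(\lambda)$.

Let $f_\lambda$ be the generating function of $\mu_\lambda$. Decomposing at the root gives $1-p=\sum_{k<w}\mu_\lambda(k)(1-p)^k$, that is,
$$f_\lambda(1-p)-(1-p)=\sum_{k\ge w}z\theta^{k-1}\mu(k)(1-p)^k.$$
By Taylor's formula and (4), the left side is $\psi'p\,(1+O(p/\lambda))$. By (Loc), the right side is asymptotic to $\theta^{w-1}\mu(w)/\lambda$. So $U_\Delta\sim\mu(w)/(\lambda\psi')\sim\mu(w)/(\alpha q)$.

*Proof for $\Xi\in\{W,M\}$.* Passing to a subsequence, assume that $wq\to r\in[0,\infty]$. Put $r_W=r$ and $r_M=0$. We must show that $qU_\Xi/\mu(w)\to R(r_\Xi)$.

Let $\sigma=\sigma_{\lceil w/2\rceil}$. On $\{\sigma<\zeta\}$, write
$$k=w-Q_\sigma,\qquad y=Q_{\sigma-1},\qquad\pi_\Xi=\mathbb P_\lambda(\Xi(T)\ge w\mid\mathcal F_\sigma).$$
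Changing measure at time $\sigma$ gives
$$U_\Xi=\mathbb E[z^\sigma\theta^{-k}\pi_\Xi;\ \sigma<\zeta],\qquad \theta^{-k}\pi_\Xi\le b(k).\tag{20}$$

**Step 1: the level $w/2$ is crossed by a large jump.** By Lemma 8 and (5), the contribution of $\{k>w/4\}$ to (20) is at most
$$C\frac{\lambda\psi(1/w)^2}{q^2}\le C\,\frac{\mu(w)}q\cdot\lambda w\,\frac{\psi(1/w)}{\psi(\lambda)}=o\Big(\frac{\mu(w)}q\Big).$$
The last step uses Potter's bounds, $\alpha>1$ and $\lambda w\to\infty$.

If $k\le w/4$, then $\xi_\sigma=w-k-y+1\ge w/4$. The remaining part of (20) is therefore
$$\sum_{i\ge0}z^{i+1}\,\mathbb E\Big[\sum_{k\le w/4}\mu(w-k-Q_i+1)\,\theta^{-k}\pi_\Xi\ ;\ i<\sigma\wedge\zeta\Big].\tag{21}$$
Here $\pi_\Xi$ is evaluated on the path extended by a jump to $w-k$. By (Loc), every value of $\mu$ appearing in (21) is at most $C\mu(w)$.

**Step 2: the jump starts near $0$ and lands near $w$.** Let
$$g(y)=\sum_{i\ge0}z^i\,\mathbb P(i<\sigma\wedge\zeta,\ Q_i=y).$$
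By Lemma 8, $0\le\mathbb Ez^{\sigma\wedge\zeta}-\theta\le\mathbb E[z^\sigma;\sigma<\zeta]=o(\lambda)$. Together with $\mathbb EQ_{i\wedge\zeta}=1$, this gives
$$\sum_yg(y)=\frac{1-\mathbb Ez^{\sigma\wedge\zeta}}{1-z}\sim\frac\lambda q,\qquad\sum_yy\,g(y)\le\frac1{1-z}\sim\frac1q.\tag{22}$$

For $k\le0$ we have $b(k)=\theta^{|k|}$. So Lemma 8 and Karamata's theorem give, for fixed $L\ge1$,
$$\lambda\sum_{k\in\mathbb Z}b(k)\le C,\qquad\limsup_{\lambda\to0}\ \lambda\sum_{|k|>L/\lambda}b(k)\le CL^{1-\alpha}.$$
Thus the terms of (21) with $Q_i>L/\lambda$ or $|k|>L/\lambda$ eventually contribute at most $C(L^{-1}+L^{1-\alpha})\mu(w)/q$. In all other terms, $\mu(w-k-Q_i+1)\sim\mu(w)$ uniformly.

**Step 3: the evolution after the jump.** We claim that for all but countably many $x\in(-L,L)$, along any sequence of pasts with $y\le L/\lambda$ and $\lambda k\to x$,
$$\pi_\Xi\to\mathbb P(X^*_{r_\Xi}\ge x).\tag{23}$$

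Under $\mathbb P_\lambda$, the walk $S'_i=Q_{\sigma+i}-Q_\sigma$ is a copy of $S$, independent of the past. For $a>-1$,
$$q^{-1}\log\mathbb E_\lambda e^{-a\lambda S_1}=\frac{\psi((1+a)\lambda)-\psi(\lambda)}{\psi(\lambda)}\to(1+a)^\alpha-1.$$
So $\lambda S'_{\lfloor1/q\rfloor}$ converges in law to $X_1$. For random walks this implies that $(\lambda S'_{\lfloor t/q\rfloor})_{t\ge0}$ converges in law to $X$ in the Skorokhod topology [13, Theorem 16.14].

Under $\mathbb P_\lambda$, the process $e^{\lambda S'_i}$ is a supermartingale with mean $z^i$. Hence
$$\mathbb P_\lambda\Big(\sup_{i\ge t/q}\lambda S'_i\ge-L\Big)\le e^{L-t},$$
and the analogous bound holds for $X$. We may therefore work in the window $0\le i\le t/q$ and let $t\to\infty$ afterwards, along a sequence avoiding the multiples of $r$.

By Skorokhod's representation theorem, we may assume that the convergence to $X$ is almost sure. Since $\lambda w\to\infty$, we then have $Q_{\sigma+i}=w(1+o(1))$ uniformly in the window. In particular the queue does not empty there. This proves (23) for $M$.

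For $W$, let $\sigma+e_0<\sigma+e_1<\cdots$ be the generation ends from time $\sigma$ on. At earlier generation ends $Q<w$. So $W\ge w$ if and only if $S'_{e_j}\ge k$ for some $j$.

The number $e_0$ is determined by the past. It counts the unexplored vertices of the current generation, so $e_0\le y\le L/\lambda$ and $qe_0\to0$. Also $e_{j+1}-e_j=Q_{\sigma+e_j}$, so $q(e_{j+1}-e_j)\to r$ uniformly over the $e_j$ in the window. There are three cases.

* If $r=0$, the points $qe_j$ become dense in $[0,t]$, and the maximum of $\lambda S'_{e_j}$ in the window converges to $\sup_{[0,t]}X$.
* If $0<r<\infty$, then $qe_j\to jr$, which is almost surely a continuity point of $X$. So $\lambda S'_{e_j}\to X_{jr}$ whenever $jr<t$.
* If $r=\infty$, then eventually only $e_0$ lies in the window, and $\lambda S'_{e_0}\to0$.

This proves (23) for $W$.

**Step 4: conclusion.** Since (23) holds along every sequence of pasts, bounded convergence gives, uniformly over pasts with $y\le L/\lambda$,
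$$\lambda\sum_{|k|\le L/\lambda}\theta^{-k}\pi_\Xi\to\int_{-L}^Le^x\,\mathbb P(X^*_{r_\Xi}\ge x)\,dx.$$
Insert this in (21), use (22) and Step 2, and let $L\to\infty$. We obtain
$$\frac{qU_\Xi}{\mu(w)}\to\int_{\mathbb R}e^x\,\mathbb P(X^*_{r_\Xi}\ge x)\,dx=R(r_\Xi).\qquad∎$$

### Proof of Theorem 3

Let $\tau^*$ have law $\mathbb P(\tau^*=k)=z^k\mathbb P(\tau=k)/U_\Xi(\lambda,w)$. Define $\lambda_1$ by $\psi(\lambda_1)=(1+J^{-1/4})q$. Apply Proposition 9 at $\lambda$ and at $\lambda_1$. Since $R$ is continuous on $[0,\infty]$,
$$\mathbb E\exp(-J^{-1/4}q\tau^*)=\frac{U_\Xi(\lambda_1,w)}{U_\Xi(\lambda,w)}\to1.$$
Hence $q\tau^*/\sqrt J\to0$ in probability. By (16) and (17),
$$\mathbb P(\Xi(T_n)\ge w)\sim\frac{e^{-J}}{p_n}\,U_\Xi(\lambda,w)\,q\sqrt{\frac\alpha{2\pi J}}.$$
Substituting Proposition 9 gives all three assertions. ∎

## 6. Proofs of the corollaries

### Proof of Corollary 4

**Sufficiency.** We may assume that $n$ and $u$ are large. By Theorem 2(a), the two probabilities in (1) are at most $Ce^{-I_n(un/B_n)/2}$ and $Ce^{-J_n(uB_n)/2}$. Note that
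$$n\psi(a/B_n)=a^\alpha\,\ell(B_n/a)/\ell(B_n).\tag{24}$$

For the height, only $u\le B_n$ matters. By (13) and monotonicity, $I_1\ge c\psi$ on $(0,1]$. So $I_n(un/B_n)\ge cn\psi(u/B_n)$. Under the first condition on $\ell$, this is at least $cu^\alpha$ by (24).

Under the second condition, (24) is at most $Ca^\alpha$ for all $a\ge1$. For $a>B_n$, this uses that $\ell\le1$ on $(0,1]$ and that $\ell$ is bounded below on $[1,\infty)$. Therefore
$$J_n(uB_n)\ge\sup_{a\ge1}(ua-Ca^\alpha)\ge cu^{\alpha'}.$$

**Necessity.** Suppose that the relevant ratio of values of $\ell$ tends to infinity along pairs $x_i\le y_i$. We may assume that $x_i\to\infty$: if $(x_i)$ is bounded, replace it by a sequence that diverges slowly enough. Slow variation then forces $y_i/x_i\to\infty$. Choose $n=n_i$ with $B_n\sim y_i$.

For the height, take $h=\lceil n/x_i\rceil$ and $u=hB_n/n\to\infty$. By Theorem 1 and (24),
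$$-\log\mathbb P(H(T_n)\ge h)\sim I_n(h)\asymp u^\alpha\,\ell(x_i)/\ell(y_i)=o(u^\alpha).$$

For the width, take $w=\lceil n\psi'(1/x_i)\rceil$ and $u=w/B_n$. Then $\lambda\sim1/x_i$ and $B_n\ll w\ll n$. Put $a=\lambda B_n$ and $\rho=\ell(x_i)/\ell(y_i)\to\infty$. By (15) and (24), $u\sim\alpha\rho a^{\alpha-1}$ and $J\sim(\alpha-1)\rho a^\alpha$. Theorem 2(b) gives
$$-\log\mathbb P(W(T_n)\ge w)\asymp J\asymp\rho^{1-\alpha'}u^{\alpha'}=o(u^{\alpha'}).$$
In both cases the endpoint bound fails. ∎

### Proof of Corollary 5

Take any $\mu$ satisfying (Loc), for instance the law with $f(t)=t+(1-t)^\alpha/\alpha$. For fixed $u$ and $w=\lceil uB_n\rceil$, we have $J_n(w)\to j(u)$. By (5) and (6),
$$\frac{\mu(w)}{p_n}\to\frac{|\Gamma(-1/\alpha)|}{\Gamma(-\alpha)}\,u^{-1-\alpha}.$$
If $u$ is not an atom of either limit law, Duquesne's theorem gives
$$\mathbb P(\Delta(T_n)\ge w)\to\mathbb P(\Delta^*\ge u),\qquad \mathbb P(M(T_n)\ge w)\to\mathbb P(\sup X^{\rm exc}\ge u).$$

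Let $u_i\to\infty$ be such points. Choose $n_i$ so large that $w_i/n_i\le1/i$ and that the ratio of each discrete probability to $\mu(w_i)e^{-J}/(p_{n_i}\sqrt{2\pi\alpha J})$ is within $1/i$ of its limit in $n$. Theorem 3, applied along $(n_i,w_i)$, gives the claimed asymptotics along $(u_i)$.

The restriction to non-atoms can be removed, because the two tails are left-continuous and the claimed equivalent is continuous. ∎

## References

1. L. Addario-Berry, L. Devroye, S. Janson. Sub-Gaussian tail bounds for the width and height of conditioned Galton–Watson trees. *Ann. Probab.* 41 (2013), 1072–1087.
2. L. Addario-Berry, S. Donderwinkel. Random trees have height $O(\sqrt n)$. arXiv:2201.11773.
3. R. R. Bahadur, R. Ranga Rao. On deviations of the sample mean. *Ann. Math. Statist.* 31 (1960).
4. J. Bertoin. *Lévy Processes*. Cambridge University Press, 1996.
5. N. H. Bingham, C. M. Goldie, J. L. Teugels. *Regular Variation*. Cambridge University Press, 1987.
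6. A. Blanc-Renaudie. Limit of trees with fixed degree sequence. Preprint, 2021.
7. N. Broutin, P. Flajolet. The distribution of height and diameter in random non-plane binary trees. arXiv:1009.1515.
8. L. Dort, C. Goldschmidt, G. Miermont. A large deviation principle for the normalized excursion of an $\alpha$-stable Lévy process without negative jumps. arXiv:2310.14833.
9. T. Duquesne. A limit theorem for the contour process of conditioned Galton–Watson trees. *Ann. Probab.* 31 (2003).
10. T. Duquesne, M. Wang. Decomposition of Lévy trees along their diameter. arXiv:1503.05069.
11. P. Flajolet, Z. Gao, A. Odlyzko, B. Richmond. The distribution of heights of binary trees and other simple trees. *Combin. Probab. Comput.* 2 (1993), 145–156.
12. J. Geiger. Elementary new proofs of classical limit theorems for Galton–Watson processes. *J. Appl. Probab.* 36 (1999).
13. O. Kallenberg. *Foundations of Modern Probability*, 2nd ed. Springer, 2002.
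14. I. Kortchemski. Sub-exponential tail bounds for conditioned stable Bienaymé–Galton–Watson trees. *Probab. Theory Related Fields* 168 (2017); arXiv:1504.04358.
15. I. Kortchemski, C. Marzouk. Large deviation local limit theorems and limits of biconditioned planar maps. *Ann. Appl. Probab.* 33 (2023), 3755–3802.
16. T. Łuczak. The number of trees with large diameter. *J. Austral. Math. Soc. Ser. A* 58 (1995).
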